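\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pt}{{}^{p}\!\tau}

\title{From nef conormal bundles to local purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local purity theorem bounds the weights on the cohomology of a punctured neighbourhood of a fibre of a projective morphism. We prove it without a morphism, for every projective subscheme whose conormal class is nef. No weaker condition on the normal bundle suffices.
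\end{abstract}

\maketitle

\section{Abridged version}

Let $Z$ be a projective subscheme of a complex algebraic variety $X$, let $L$ be its link, and let $M$ be a pure Hodge module of weight $a$ on $X-Z$. When $Z$ is a fibre of a projective morphism, $\HH^r(L,M)$ has a perverse filtration $\pt$. Local purity, in the form given by El Zein and L\^e \cite{EL}, says that the step $\pt_r$ carries exactly the weights $>a+r$.

We replace the morphism by a numerical condition: the conormal bundle of the exceptional divisor of the blow-up of $Z$ is nef. Under this condition we construct $\pt$ on $\Gr^W\HH^r(L,M)$, prove local purity and relative hard Lefschetz, and bound the perverse degrees by numerical dimensions. One consequence can be stated without $\pt$. If $\eta$ is ample on $Z$, then
\[
\ker\bigl(\eta^k:\HH^{-k}(L,M)\to \HH^{k}(L,M)\bigr)\subset W_{a-k}\qquad (k>0).
\]
For the zero section of a line bundle, this inclusion holds for all $M$ if and only if the conormal bundle is nef.

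The proof rests on a finite-dimensional Bochner identity for the weight spectral sequence of the link, in which the conormal class is the curvature.

\section{Introduction}

Let $X$ be a complex algebraic variety, $i:Z\to X$ a closed subscheme which is projective, and $j:X-Z\to X$ the inclusion of the complement. Let $M$ be a polarizable Hodge module of weight $a$ on $X-Z$, for instance the intermediate extension of a shifted polarized variation of Hodge structure. The cohomology of the link $L$ of $Z$ is the mixed Hodge structure (MHS)
\[
\HH^r(L,M):=\HH^r(Z,i^*j_*M).
\]

Suppose that $Z=f^{-1}(v)$ for a projective morphism $f:X\to S$. The truncations of $f_*M$ then define a perverse filtration $\pt$, and the weights $\omega$ satisfy
\begin{equation}\label{classical}
\omega>a+r\ \text{ on }\ \pt_r\HH^r(L,M),\qquad
\omega\le a+r\ \text{ on }\ \HH^r(L,M)/\pt_r .
\end{equation}
This is the main theorem of \cite{EL}, where it is deduced, in a normal crossing situation, from the decomposition theorem over a punctured ball around $v$; see also \cite{ELY}. It is the complex counterpart of the theorem of Deligne and Gabber \cite{DG,BBD}. Saito's theory gives it for all $f$ and $M$ as above (\cite{S2}, \cite[Theorem 2.1]{S3}), and the decomposition theorem behind it has been extended to K\"ahler morphisms \cite{S4,Mo}. All these results need a morphism with fibre $Z$. For an arbitrary compact subvariety, Durfee and Saito \cite{DS} bound the weights outside a range of degrees determined by $\dim Z$.

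Let $X'\to X$ be the blow-up of $Z$, let $E$ be its exceptional divisor, and put
\[
\alpha:=c_1(\OO_E(-E)).
\]
We call $Z$ \emph{conormally nef} if $\alpha$ is nef, that is, if $E\cdot C\le0$ for every curve $C\subset E$. Scheme-theoretic fibres are conormally nef, and so is every subscheme with nef conormal sheaf. In \S\ref{filtration} we define a filtration $\pt$ from the Jordan blocks of $\alpha$ on the first page of the weight spectral sequence.

\begin{prop}\label{mainp}
If $Z$ is conormally nef, $\pt$ is a finite filtration of $\Gr^W\HH^r(L,M)$ by Hodge substructures, functorial in $M$. If $Z$ is a fibre of a projective morphism, it is the filtration induced by the perverse filtration of that morphism.
\end{prop}

For an irreducible subvariety $\Gamma\subset E$, let $\nu(\Gamma)$ be the numerical dimension of $\alpha|_\Gamma$. Let $t(\Gamma)$ be the top degree in which the intermediate extension of $M$ to $X'$ has non-zero stalk cohomology at a general point of $\Gamma$ (or $-\infty$ if there is none). Put
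\begin{equation}\label{delta}
\delta:=\max_{\Gamma\subset E}\ \bigl(2\dim\Gamma-\nu(\Gamma)+t(\Gamma)+1\bigr).
\end{equation}
The support condition gives $\delta\le\max_\Gamma(\dim\Gamma-\nu(\Gamma))$. This is at most $\dim Z$, because $\alpha$ is ample relative to $Z$.

\begin{theorem}\label{main}
Let $Z$ be conormally nef, let $M$ be pure of weight $a$, and write $H^r:=\Gr^W\HH^r(L,M)$.
\begin{enumerate}
\item The weights satisfy $\omega>a+r$ on $\pt_rH^r$, and $\omega\le a+r$ on $H^r/\pt_rH^r$.
\item For $\eta$ the class of an ample line bundle on $Z$ and $c\ge0$, the map
\[
\eta^c:\Gr^{\pt}_{-c}H^r\longrightarrow\Gr^{\pt}_{c}H^{r+2c}(c)
\]
is an isomorphism.
\item $\Gr^{\pt}_cH^r=0$ for $|c|>\delta$.
\end{enumerate}
\end{theorem}

By Proposition \ref{mainp}, assertion (1) contains \eqref{classical}. There is no condition on the singularities of $X$, $Z$ or $M$.

\begin{corollary}\label{cor}
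Under the same hypotheses:
\begin{enumerate}
\item for $k>0$, the kernel of $\eta^k$ on $\HH^{-k}(L,M)$ has weights $\le a-k$;
\item \emph{(semi-purity)} $\HH^r(L,M)$ has weights $\le a+r$ for $r<-\delta$, and weights $>a+r$ for $r\ge\delta$.
\end{enumerate}
\end{corollary}

For example, let $E$ be a projective divisor in a smooth threefold, with conormal bundle nef and big on each component. For constant coefficients $\delta=0$, so the link is semi-pure exactly as for an isolated singularity. Such a divisor need not be a fibre. Take the zero section of a line bundle whose dual is Zariski's example \cite[2.3.A]{La}. That bundle is non-torsion of degree zero on an elliptic curve, so every holomorphic function near $E$ is constant over this curve.

The hypothesis on the normal bundle is the best possible.

\begin{theorem}\label{converse}
Let $E$ be a projective variety with an ample class $\eta$ and a line bundle $\NN$. The following are equivalent:
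\begin{enumerate}
\item $\NN^{-1}$ is nef;
\item Corollary \ref{cor}(1) holds for every embedding of $E$ as a Cartier divisor with normal bundle $\NN$, and every pure $M$;
\item it holds for $k=1$, the zero section of $\NN$, and every pure $M$.
\end{enumerate}
\end{theorem}

We also show that $\pt$ does not in general lift to a filtration of $\HH^r(L,M)$ by sub-MHS, so that passing to $\Gr^W$ is necessary, and that the bound $\delta$ is sharp (Remarks \ref{nolift} and \ref{sharp}).

The proof uses Saito's theory, and is not a new proof of the decomposition theorem. It has two main ingredients.

1) The graded nearby cycles along $E$ exist without a global equation of $E$. Their differential $d$ then satisfies $d^2=\alpha N$ instead of $d^2=0$. For $d^2=0$, the Hodge theory of such a complex is due to Deligne, Saito \cite[\S4.2]{S1} and Guill\'en--Navarro Aznar \cite{GN}. We extend their Laplacian argument to the curved case, on the model of the Akizuki--Nakano vanishing theorem.

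2) De Cataldo and Migliorini \cite{dCM} identified the perverse filtration on the cohomology of a projective manifold with the monodromy filtration of a semiample class. Amini, Huh and Larson \cite{AHL} developed this for nef classes on abstract Lefschetz modules. We apply it to the terms of a weight spectral sequence, which reduces the case of nef curvature to that of positive curvature.

\section{Proof of semi-purity}

We work in $D^b\mathrm{MHM}$, write $\mathcal H^k$ for its cohomology functors, and use the following results of Saito.
\begin{itemize}
\item[(H1)] $\Gr^W$ is exact and pure modules are semisimple. A pure complex is the sum of its shifted cohomology modules, and its proper direct images are pure. There is no non-zero morphism from a complex of weights $\le m$ to one of weights $>m$ \cite[\S4.5]{S2}.
\item[(H2)] On the unipotent nearby cycles $\psi_{t,1}$ of a polarized module of weight $a+1$, the filtration $W$ is the monodromy filtration of $N$ centred at $a$. There is a perfect pairing $s$ for which $N$ is skew, and $s(\cdot,N^l\cdot)$ polarizes the primitive part of $\Gr^W_{a+l}$ \cite[5.1.6, 5.2.10]{S1}.
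\item[(H3)] Let $(G,s)$ be a polarized module on a projective variety $Y$, and $\eta$ an ample class. Then $\eta$ satisfies hard Lefschetz on $\HH^*(Y,G)$, and $(-1)^{k(k-1)/2}s(\cdot,\eta^k\cdot)$ polarizes the primitive part of $\HH^{-k}(Y,G)$ \cite[5.3.1]{S1}.
\end{itemize}
The link cohomology does not change if we replace $(X,Z)$ by $(X',E)$. We do so, and put $K:=i^*j_*M$, a complex on $E$. Since $\OO(E)$ is trivial on $X-E$, the class $\alpha$ acts by zero on $\HH^*(E,K)$. If $\eta$ is ample on $Z$, then $n\eta+\alpha$ is ample on $E$ for large $n$. We may therefore take $\eta$ ample on $E$.

\subsection{The perverse filtration}\label{filtration}

Let $Y$ be a projective variety and $\alpha$ the class of a nef line bundle. A finite-dimensional graded $\Q[\alpha]$-module $H$ is a direct sum of strings $\langle x,\alpha x,\dots,\alpha^ux\rangle$. Call $\deg x+u$ the centre of such a string, and let $P_cH$ be the sum of the strings of centre $\le c$. This is the monodromy filtration of $\alpha$, reindexed in each degree, so it does not depend on the decomposition. An $\alpha$-linear map of degree $k$ sends $P_c$ into $P_{c+k}$. If $\alpha$ is skew for a perfect pairing between opposite degrees, then $P_c^\perp=P_{-c-1}$.

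A \emph{tower} for $F\in D^b\mathrm{MHM}(Y)$ is a finite sequence $0\to\dots\to F_{m-1}\to F_m\to\dots\to F$ whose cones $A_m$ are pure of weight $m$. Towers exist: represent $F$ by a complex $F^\bullet$ and take the subcomplexes with terms $W_{m+k}F^k$. A tower gives a complex
\[
E_1(F)=\bigoplus_m\HH^*(Y,A_m),\qquad d_1:\HH^r(Y,A_m)\to\HH^{r+1}(Y,A_{m-1}).
\]
By purity, its cohomology at $\HH^r(Y,A_m)$ is $\Gr^W_{m+r}\HH^r(Y,F)$. Define $P_c\Gr^W\HH^*(Y,F)$ as the space of classes of cycles lying in $P_cE_1(F)$.

By the last assertion of (H1), every morphism lifts to a morphism between any given towers; see \cite[\S1.3]{Bo}. The lift preserves $P$ on $E_1$ and induces the given map on $\Gr^W\HH^*$. Hence $P$ on $\Gr^W\HH^*(Y,F)$ is functorial. Applying this to the identity shows that it is independent of the tower.

\begin{definition}\label{tau}
On $\Gr^W_\omega\HH^r(L,M)=\Gr^W_\omega\HH^r(E,K)$, put
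\[
\pt_c:=P_{c-1}\ \text{ if }\omega\le a+r,\qquad \pt_c:=P_c\ \text{ if }\omega>a+r.
\]
\end{definition}

The shift reflects the two cohomology modules of $K$. The module $K':=\mathcal H^{-1}K=i^*j_{!*}M[-1]$ has weights $\le a-1$. Its twisted dual $K'':=\mathcal H^0K$ has weights $\ge a+1$. Consequently
\begin{equation}\label{lowhigh}
\begin{aligned}
\Gr^W_\omega\HH^r(E,K'[1])&\to\Gr^W_\omega\HH^r(E,K)&&\text{is onto for }\omega\le a+r,\\
\Gr^W_\omega\HH^r(E,K)&\to\Gr^W_\omega\HH^r(E,K'')&&\text{is injective for }\omega>a+r.
\end{aligned}
\end{equation}
The first assertion of Proposition \ref{mainp} is now clear.

\subsection{Curved Lefschetz modules}

In the linear algebra we extend scalars to $\R$ and omit Tate twists. A \emph{polarized module} with $n$ gradings is a finite-dimensional $\mathbb Z^n$-graded space $V$ whose pieces are pure Hodge structures, with the following data.
\begin{itemize}
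\item Commuting morphisms $e_1,\dots,e_n$. Each $e_i$ raises the $i$th degree by $2$, preserves the others, and satisfies hard Lefschetz for the $i$th degree.
\item A pairing $Q$ of Hodge structures between opposite degrees, for which the $e_i$ are skew. The form $Q(x,Ce_1^{k_1}\cdots e_n^{k_n}y)$ is symmetric and positive definite on the primitive part of $V^{-k_1,\dots,-k_n}$, where $C$ is the Weil operator.
\end{itemize}
The positivity condition is equivalent to saying that, for each $k$, the $e_i$-primitive part in degree $-k$, with the form $Q(\cdot,e_i^k\cdot)$, is polarized for the other $n-1$ gradings.

The next lemma is known; compare \cite[\S4.5]{dCM} and \cite[Theorems 1.7, 1.9]{AHL}.

\begin{lemma}\label{CK}
Let $G$ be a polarized Hodge module on $Y$, with $\alpha$ nef and $\eta$ ample. Give $\Gr^P_c\HH^k(Y,G)$ the bidegree $(k-c,c)$. Then $\Gr^P\HH^*(Y,G)$ is a polarized module for the operators $(\alpha,\eta)$ and the form induced by that of \textup{(H3)}.
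\end{lemma}

\begin{proof}
By (H3), $\alpha+\lambda\eta$ polarizes $\HH^*(Y,G)$ for rational $\lambda>0$. The Lefschetz determinants are non-zero polynomials in $\lambda$, so the same holds for all real $\lambda$ in some interval $(0,\lambda_0]$. Thus $\alpha$ and $\eta':=\alpha+\lambda_0\eta$ define a nilpotent orbit in two variables \cite{CKS}.

For such an orbit, the monodromy filtration of the open cone is the monodromy filtration of $\eta'$ relative to $W(\alpha)$, and $\eta'$ polarizes the $\alpha$-primitive parts of $\Gr^{W(\alpha)}$ (\cite[Theorem 3.3]{CK}, \cite{CKS}). Here the first filtration is given by the degree, and $\eta'$ acts on each graded piece of $W(\alpha)$ as $\lambda_0\eta$.
\end{proof}

\begin{definition}
A \emph{curved module of sign} $\epsilon\in\{0,1,-1\}$ is a bigraded polarized module $V$ with a morphism $d$ of bidegree $(1,1)$ such that
\[
[d,e_1]=[d,e_2]=0,\qquad Q(dx,y)=Q(x,dy),\qquad d^2=\epsilon\,e_1e_2 .
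\]
\end{definition}

Whenever commuting operators of these bidegrees on a bigraded space satisfy $d^2=e_1e_2$, they define a complex $\KK(V)$:
\[
\KK^{r,l}(V):=V^{r+1,l}\oplus V^{r,l+1},\qquad D(x,y):=(dx-e_1y,\ e_2x-dy).
\]

\begin{lemma}[Main lemma]\label{bochner}
Let $V$ be a curved module of sign $\epsilon$.
\begin{enumerate}
\item If $\epsilon=0$, the cohomology of $(V,d)$ is a polarized module.
\item If $\epsilon=1$, the cohomology of $\KK(V)$ in bidegree $(r,l)$ vanishes unless $r<0\le l$ or $l<0\le r$.
\item The cohomology of the complex $(\ker e_2,d)$ in bidegree $(k,l)$ vanishes if $\epsilon kl>0$.
\end{enumerate}
\end{lemma}

Assertion (1) is the theorem of \cite[4.2.2]{S1} and \cite{GN}.

\begin{proof}
Complete $e_i$ to an $\mathfrak{sl}_2$-triple $(e_i,h_i,f_i)$, where $h_i$ is the $i$th degree. Let $w=w_1w_2$ with $w_i=\exp(e_i)\exp(-f_i)\exp(e_i)$. As in \cite[\S4]{GN}, $\langle x,y\rangle:=Q(x,Cwy)$ is a scalar product, for which $e_i^*=f_i$ and $d^*=w^{-1}dw$.

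In $\operatorname{End}V$ the operator $d$ is a highest weight vector of weight $(1,1)$. Hence $d^*=[f_1,[f_2,d]]$. With $b_i:=[f_i,d]$ we get
\begin{equation}\label{kahler}
[e_1,d^*]=b_2,\qquad [e_2,d^*]=b_1,\qquad b_1^*=-b_2 .
\end{equation}
Put $\Delta:=dd^*+d^*d$.

(1) We have $[e_1,\Delta]=db_2+b_2d=[f_2,d^2]=0$, and likewise $[e_2,\Delta]=0$. So $\ker\Delta$ is a Hodge substructure stable under the $e_i$ and $f_i$. It is therefore a polarized module.

(2) In matrix form,
\[
D=\begin{pmatrix}d&-e_1\\ e_2&-d\end{pmatrix},\qquad
D^*=\begin{pmatrix}d^*&f_2\\ -f_1&-d^*\end{pmatrix}.
\]
The upper right entry of the self-adjoint operator $DD^*+D^*D$ is $[e_1,d^*]-[f_2,d]$, which is zero by \eqref{kahler}. Therefore
\[
DD^*+D^*D=\begin{pmatrix}\Delta+e_1f_1+f_2e_2&0\\0&\Delta+f_1e_1+e_2f_2\end{pmatrix},
\]
and every summand is non-negative. A harmonic element $(x,y)\in\KK^{r,l}$ thus satisfies $f_1x=e_2x=0$ and $e_1y=f_2y=0$. If $x\ne0$, then $r+1\le0\le l$. If $y\neq0$, then $l+1\le0\le r$.

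(3) Apply $\operatorname{ad}f_1\operatorname{ad}f_2$ to $d^2=\epsilon e_1e_2$. By \eqref{kahler} this gives the Bochner identity
\[
\Delta=b_1b_1^*+b_1^*b_1+\epsilon\,h_1h_2 .
\]
Represent a class by $x\in V^{k,l}\cap\ker e_2$ with $dx=0$ and $x\perp d(\ker e_2)$. Then $d^*x\perp\ker e_2$. The non-zero eigenvalues of $f_2e_2$ are positive integers, so
\[
\|d^*x\|\le\|e_2d^*x\|=\|b_1x\| .
\]
On the other hand, $\|d^*x\|^2=\langle\Delta x,x\rangle\ge\|b_1x\|^2+\epsilon kl\|x\|^2$. Hence $x=0$ if $\epsilon kl>0$.
\end{proof}

\subsection{The weight complex of the link}

No positivity of the conormal class is assumed in this subsection.

\begin{prop}\label{model}
Let $E\subset X$ be a projective effective Cartier divisor, $\beta:=c_1(\OO_E(-E))$, and $M$ pure of weight $a$ on $X-E$. There are pure modules $G^l$ of weight $a-1-l$ on $E$, morphisms $N:G^l\to G^{l+2}(-1)$ and $d:G^l\to G^{l+1}[1]$, and a form $Q$ on $V^{k,l}:=\HH^k(E,G^l)$, with the following properties.
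\begin{enumerate}
\item $(V,\eta,N,Q)$ is a polarized module for every ample $\eta$. The operator $d$ is symmetric for $Q$ and commutes with $N$. Classes in $H^2(E)$ are skew and commute with $N$ and $d$.
\item $K=i^*j_*M$ has a tower with cones $A_{a-l}=G^l[1]\oplus G^{l+1}(-1)$, whose differential on $V^{r+1,l}\oplus V^{r,l+1}$ is
\[
D(x,y)=(dx-\beta y,\ Nx-dy).
\]
In particular $d^2=\beta N$ on $V$.
\item For the weight filtration of $K'=\mathcal H^{-1}K$, the complex $E_1(K')$ is $(\ker N,d)$.
\end{enumerate}
\end{prop}

\begin{proof}
1) \emph{Specialization.} Let $\pi:\widetilde X\to X$ be the complement of the zero section in the line bundle $\OO(E)$. Dividing the canonical section by the tautological one gives a function $t$ on $\widetilde X$. Its zero set is the punctured normal bundle $p:T\to E$. Put
\[
\Psi:=\psi_{t,1}\bigl(\pi^*j_{!*}M[1]\bigr).
\]
This is the unipotent part of Verdier's specialization (\cite{Ve}, \cite[2.30]{S2}).

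Where $E$ has an equation $g$, we have $t=g/z$ for a fibre coordinate $z$. So $\Psi$ is locally constant along the fibres of $p$, its restriction to $z=1$ is $\psi_{g,1}M[1]$, and the logarithm of its monodromy along the fibres is $\pm N$. The canonical morphism $p^*K\to\Psi$ induces $K\simeq p_*\Psi$, both sides being locally the cone of $N$ on $\psi_{g,1}M$.

2) \emph{Descent.} The functor $p^*[1]$ is fully faithful on perverse sheaves \cite[4.2.5]{BBD}, and a subquotient of $\Psi$ killed by $N$ is the pull-back of its $\mathcal H^{-1}p_*$. We can therefore write
\[
\Gr^W_{a-l}\Psi=p^*G^l[1],\qquad W_{a-l}\Psi/W_{a-l-2}\Psi=p^*F^l[1].
\]
Let $d$ be the class of $0\to G^{l+1}\to F^l\to G^l\to0$. The morphism $N$ descends to the $F^l$, so it commutes with $d$. Moreover $p^*K'[1]$ is the largest subobject of $\Psi$ which is a pull-back, namely $\ker N$. Exactness of $\Gr^W$ gives (3).

The pairing of (H2) descends to pairings $s$ of $F^l$ with $F^{-l-1}$, and of $G^l$ with $G^{-l}$. By restriction to local sections of $p$, the form $s(\cdot,N^l\cdot)$ polarizes the primitive part of $G^{-l}$. For $x\in V^{k,l}$ put
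\[
Q(x,y):=(-1)^{k(k+1)/2}s(x,y).
\]
Then $N$ and the classes in $H^2(E)$ are skew, and (H3) says that $(V,\eta,N,Q)$ is polarized. The pairing of $F^l$ with $F^{-l-1}$ gives the Leibniz rule $s(dx,y)+(-1)^ks(x,dy)=0$, which means that $d$ is symmetric for $Q$. This proves (1). (Under sign conventions for which $d$ comes out skew, one replaces $(Q,N)$ by $((-1)^lQ,-N)$.)

3) \emph{The tower.} Let $\bar p:\overline T\to E$ be the normal bundle, $o$ its zero section and $\iota:T\to\overline T$ the inclusion. The functor $\iota_*$ is exact. For any module $F$ on $E$ there is a functorial Gysin sequence
\begin{equation}\label{gysin}
0\to\bar p^*F[1]\to\iota_*p^*F[1]\to o_*F(-1)\to0 .
\end{equation}
By (H1),
\[
\Gr^W_{a-l}\iota_*\Psi=\bar p^*G^l[1]\oplus o_*G^{l+1}(-1).
\]
The two summands have no common constituent, so the decomposition is unique, and it is compatible with passing to the subquotients $W_m\Psi/W_{m'}\Psi$. Since $\bar p_*\bar p^*=\mathrm{id}$, the complexes $\bar p_*W_m\iota_*\Psi$ form a tower for $K=\bar p_*\iota_*\Psi$ with the stated cones.

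Its differential has four components. Three are read off from \eqref{gysin}.
\begin{itemize}
\item Taking $F=F^l$, the component $G^l[1]\to G^{l+1}[2]$ is the class of $F^l[1]$.
\item Taking $F=F^{l+1}$, the component $G^{l+1}(-1)\to G^{l+2}(-1)[1]$ is the class of $F^{l+1}(-1)$. Because of the shift, this component and the previous one induce $d$ with opposite signs.
\item Taking $F=G^{l+1}$, the component $G^{l+1}(-1)\to G^{l+1}[2]$ is the Euler class of $\overline T$, that is, $\pm\beta$.
\end{itemize}
The fourth comes from an element of
\[
\Hom\bigl(\bar p^*G^l[1],\,o_*G^{l+2}(-1)[1]\bigr)=\Hom\bigl(G^l,G^{l+2}(-1)\bigr).
\]
It can thus be computed locally on $E$, by applying $o^*=\operatorname{Cone}(\mathrm{can}:\psi_{z,1}\to\phi_{z,1})$. For $\iota_*\Psi$ the morphism $\mathrm{var}$ is an isomorphism, and it identifies $\mathrm{can}$ with the logarithm of the monodromy around $z=0$. So this component is $\pm N$.

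The constants in these four identifications depend on conventions only, and not on $X$, $E$, $M$ or the bidegree. After fixing the sign of $d$, rescaling $y$, and rescaling $N$ by a positive factor, we obtain
\[
D(x,y)=(dx-\kappa\beta y,\ Nx-dy)
\]
with a universal sign $\kappa$.

4) \emph{The sign.} One example determines $\kappa$. Take $X=\PP^2$, the triangle $E=\{x_0x_1x_2=0\}$, and $M=\Q[2]$, so that $a=2$ and $-\beta$ is ample. If $\kappa$ were $-1$, then $(V,-\beta,N,d)$ would be a curved module of sign $1$, and $E_1(K)=\KK(V)$. The space $\KK^{r,l}$ has weight $a+r-l$. By Lemma \ref{bochner}(2), $\HH^{-1}(L,M)=H^1(L,\Q)$ would have weights $\le1$. But $d\log(x_1/x_0)$ gives a non-zero class of weight $2$. Hence $\kappa=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, assertions (1) and (2)}\label{proofmain}

Apply Proposition \ref{model} with $\beta=\alpha$. Then $E_1(K)=\KK(V)$ for $(e_1,e_2)=(\alpha,N)$. As $\KK^{r,l}$ has weight $\omega=a+r-l$, the condition $\omega\le a+r$ means $l\ge0$. The main lemma does not apply to $V$ itself, since $\alpha$ need not satisfy hard Lefschetz. We apply it to subquotients.

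\smallskip
1) \emph{The subquotients.} Apply Lemma \ref{CK} to the $N$-primitive parts of the $G^l$. It shows that $\Gr^PV$ is a polarized module for $(\alpha,\eta,N)$, where $\Gr_c^PV^{k,l}$ has degree $(k-c,c,l)$.

Since $dP_c\subset P_{c+1}$, the operator $d$ induces a symmetric operator $d'$ of degree $(0,1,1)$ on $\Gr^PV$. Since $d^2=\alpha N$ preserves $P$, we have $d'^2=0$. By Lemma \ref{bochner}(1), applied to the $\alpha$-primitive parts, the cohomology $\overline V=\bigoplus_c\overline V_c$ of $d'$ is again polarized for $(\alpha,\eta,N)$. Explicitly, $\overline V_c=V_c/V'_c$, where
\[
V_c:=\{x\in P_cV:\ dx\in P_cV\},\qquad V'_c:=P_{c-1}V+dP_{c-1}V .
\]
We have $V_{c-1}\subset V'_c\subset V_c$. These spaces are stable under $\alpha$ and $N$, and also under $d$, because $d^2$ preserves $P$.

So $d$ induces on $\overline V$ an operator of degree $(1,0,1)$. It is symmetric, commutes with $\alpha,\eta,N$, and has square $\alpha N$. Each $\eta$-primitive part of $\overline V$ is therefore a curved module of sign $1$ for $(\alpha,N)$, and each $\overline V_c$ is a direct sum of copies of such parts. The first degree on $\overline V_c$ is $k-c$. Keeping the original indices $(r,l)$, Lemma \ref{bochner}(2) gives
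\begin{equation}\label{vanish}
H^{r,l}\KK(\overline V_c)=0\quad\text{unless}\quad (c>r\text{ and }l\ge0)\quad\text{or}\quad(c\le r\text{ and }l<0).
\end{equation}

\smallskip
2) \emph{Degeneration.} Put $R=V'_c/V_{c-1}$ and $R'=P_{c-1}V/V_{c-1}$. The subspace $R'$ is stable under $\alpha$ and $N$, and $d:R'\to R/R'$ is bijective. So $D$ maps $R'\oplus R'$ bijectively onto $(R/R')\oplus(R/R')$, and $\KK(R)$ is acyclic.

The filtration of $\KK(V)$ by the subcomplexes $\KK(V_c)$ thus gives a spectral sequence with first page $\bigoplus_cH\KK(\overline V_c)$. The operator $\eta$ acts on it, raising $c$ by $2$, and $\eta^c:\KK(\overline V_{-c})\to\KK(\overline V_c)$ is an isomorphism for $c\ge0$.

Deligne's argument now shows that the spectral sequence degenerates. Suppose that the differentials of length less than $n$ vanish. A primitive class of index $-c$ is killed by $\eta^{c+1}$. Its $n$th differential has index $-c-n$, where $\eta^{c+1}$ is injective, and so it is zero.

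Let $\tau'$ be the resulting filtration on $H\KK(V)=\Gr^W\HH^*(L,M)$. We have shown that
\[
\Gr^{\tau'}_cH\KK(V)=H\KK(\overline V_c).
\]
Together with \eqref{vanish}, this proves assertions (1) and (2) with $\tau'$ in place of $\pt$.

\smallskip
3) \emph{The equality $\tau'=\pt$.} A cycle $(x,y)$ satisfies $dx=\alpha y$ and $dy=Nx$. Hence $\tau'_c$ consists of the classes of cycles in $P_cV\oplus P_cV$. Because of the shift in $G^l[1]$, the step $P_c$ of \S\ref{filtration} consists of the classes of cycles in $P_{c+1}V\oplus P_cV$. Thus $P_{c-1}\subset\tau'_c\subset P_c$.

Let $l\ge0$, and let $(x,y)\in\KK^{r,l}(V_c)$ be a cycle. The map $N:\overline V_c^{\,r,l-1}\to\overline V_c^{\,r,l+1}$ is onto. So $y=Nx'+dz+y'$ with $x'\in V_c$ and $z,y'\in P_{c-1}V$. Subtracting $D(x',-z)$ leaves
\[
(x-dx'-\alpha z,\ y')\in P_cV\oplus P_{c-1}V .
\]
Therefore $\tau'_c=P_{c-1}$.

Let $l<0$, and let $(x,y)\in\KK^{r,l}$ be a cycle in $P_{c+1}V\oplus P_cV$. Then $x\in V_{c+1}$ and $Nx=dy\in V'_{c+1}$. As $N$ is injective on $\overline V$ in degree $l$, we can write $x=dz+x'$ with $z,x'\in P_cV$. Subtracting $D(z,0)$ leaves $(x',y-Nz)\in P_cV\oplus P_cV$. Therefore $\tau'_c=P_c$.

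This agrees with Definition \ref{tau}.\qed

\begin{proof}[Proof of Proposition \ref{mainp}]
Let $Z=f^{-1}(v)$ with $f:X\to S$ projective. Let $E_S$ be the exceptional divisor of the blow-up of $v$. Its conormal class $\alpha_S$ is ample, and $f$ induces $g:E\to E_S$ with $\alpha=g^*\alpha_S$. The functor $g_*$ takes towers to towers, so $P$ can be computed on $g_*K$.

Over $S-v$ write $f_*M\simeq\bigoplus_cM_c[-c]$, with $M_c$ pure of weight $a+c$. By proper base change, $g_*K\simeq\bigoplus_cK_c[-c]$, where $K_c$ is the link complex of $M_c$ on $E_S$. The classical step $\pt_c$ is the sum of the cohomologies of the summands of index $\le c$.

Since $\alpha_S$ is ample, all strings of the space $V$ attached to $M_c$ have centre $0$. By step 3, our filtration on $\Gr^W\HH^*(E_S,K_c)$ is concentrated in index $0$. The shift $[-c]$ raises centres by $c$, and it respects the two cases of Definition \ref{tau}, because $(a+c)+(r-c)=a+r$. So our filtration is concentrated in index $c$ on the $c$th summand, as required.
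\end{proof}

\subsection{Proof of Theorem \ref{main}, assertion (3)}

Return to a projective variety $Y$ with a nef class $\alpha$. We need a substitute for the perverse cohomology of a direct image.

Since $d_1P_c\subset P_{c+1}$, the spaces $\Gr^P_cE_1(F)$ form a complex with $c$ as degree. Let $\GG^c(F)$ be its cohomology. It is graded by the index $m$ of the cones $A_m$. The part of index $m$ is a homology group of the complex obtained by applying the additive functor $\Gr^P_{c+m}\HH^*(Y,-)$ to the weight complex $(A_n[-n])_n$. Such homology groups do not depend on the tower, and take triangles to long exact sequences \cite[Theorem 2.1.2]{Bo}. Thus $\GG^\bullet$ is a cohomological functor.

The following properties come directly from the definition.
\begin{itemize}
\item[(G1)] If $\GG^c(F)=0$, then $\Gr^P_c\Gr^W\HH^*(Y,F)=0$. Indeed, a cycle in $P_c$ is then a boundary modulo $P_{c-1}$.
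\item[(G2)] For a module $F$, the space $\GG^c(\mathbb DF)$ is dual to $\GG^{-c}(F)$.
\item[(G3)] For modules $F_1,F_2$ on two varieties, and the sum of the two nef classes on the product, $\GG^\bullet(F_1\boxtimes F_2)=\GG^\bullet(F_1)\otimes\GG^\bullet(F_2)$. Both $c$ and $m$ add; for $c$ this is the Clebsch--Gordan rule.
\end{itemize}

\begin{lemma}\label{artin}
Let $E\subset Y$ be an effective Cartier divisor, $j:Y-E\to Y$ the inclusion, and $\epsilon=\pm1$. Suppose that $n\alpha-\epsilon E$ is ample for some $n\ge0$. Then $\GG^c(j_!M)=0$ for $\epsilon c>0$ and every mixed Hodge module $M$ on $Y-E$.
\end{lemma}

\begin{proof}
We may assume that $M$ is pure of weight $a$. Put $\eta=n\alpha-\epsilon E$, and take $V$ from Proposition \ref{model}. Here $\beta=\epsilon(\eta-n\alpha)$, and $\alpha$ preserves $P$. So the operator $d'$ induced on $\Gr^PV$ satisfies $d'^2=\epsilon\eta N$. By Lemma \ref{CK}, the $\alpha$-primitive parts of $\Gr^PV$ are curved modules of sign $\epsilon$ for $(\eta,N)$, with bidegree $(c,l)$.

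By Lemma \ref{bochner}(3) and Proposition \ref{model}(3), the part of $\GG^c(K')$ of index $a-1-l$ vanishes for $\epsilon c>0$ and $l\ge1$. Now $W_{a-1}j_!M=i_*K'$. Hence, for $\epsilon c>0$, the space $\GG^c(j_!M)$ vanishes in all indices $m\le a-2$.

\smallskip
\noindent\emph{The crucial case.} The indices $a-1$ and $a$ remain. We reach them by taking a product, in the spirit of \cite{DG}. Let $j':\mathbb A^2\to\PP^1\times\PP^1$ be the inclusion, with complement $E'$, and use the ample class of $E'$ as the nef class. Then $\Gr^PE_1(j'_!\Q[2])$ is concentrated in $c=0$. So $\GG^0(j'_!\Q[2])$ has a non-zero part of index $0$, coming from the double point of $E'$.

The divisor $E+E'$ on $Y\times\PP^1\times\PP^1$ satisfies the hypothesis of the lemma for large $n$. The module $M\boxtimes\Q[2]$ has weight $a+2$, so the vanishing just proved applies to it in all indices $\le a$. By (G3), $\GG^c(j_!M)$ vanishes in all indices $\le a$. There are no others.
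\end{proof}

Put $q(\Gamma):=\dim\Gamma-\nu(\Gamma)$. The idea of the next lemma is taken from \cite[Lemma 2.1]{NV}.

\begin{lemma}\label{generic}
If $Y$ is irreducible, it has a dense open subset $Y^\circ$ such that $q(\Gamma)\le q(Y)$ for every irreducible subvariety $\Gamma$ meeting $Y^\circ$.
\end{lemma}

\begin{proof}
Let $q=q(Y)$. Let $Y'$ be the graph of a general linear projection $Y\dashrightarrow\PP^q$, and $h$ the pull-back to $Y'$ of the hyperplane class. The fibres are linear sections of dimension $\nu(Y)$, so $\alpha^{\nu(Y)}h^q>0$. Thus $\alpha+h$ is nef and big.

By Kodaira's lemma \cite[2.2.6]{La}, $\alpha+h$ is big on every subvariety not contained in a certain divisor of $Y'$. Remove from $Y$ the image of this divisor and the centre of the projection. If $\Gamma$ meets what is left, then $(\alpha+h)^{\dim\Gamma}>0$ on its strict transform. Since $h^{q+1}=0$, we get $\nu(\Gamma)\ge\dim\Gamma-q$.
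\end{proof}

For $F\in D^b\mathrm{MHM}(Y)$, let $t_F(\Gamma)$ be the top degree of its stalk cohomology at a general point of $\Gamma$, and put
\[
\rho(F):=\max_\Gamma\,\bigl(\dim\Gamma+q(\Gamma)+t_F(\Gamma)\bigr).
\]

\begin{prop}\label{amplitude}
$\GG^c(F)=0$ for $c>\rho(F)$.
\end{prop}

\begin{proof}
We use induction on the dimension $n$ of the support, the case $n=0$ being clear. Restricting to a locally closed subset and extending by zero does not increase $\rho$. By the induction hypothesis, the open--closed triangles and truncation, we reduce to the following case: $Y$ is irreducible of dimension $n$, and $F=j_!M$ for a non-zero smooth module $M$ on a smooth dense open set $U\subset Y^\circ$. We may shrink $U$ at will. Here $\rho(F)=q(Y)$.

If $q(Y)=0$, then $\alpha$ is big. By Kodaira's lemma we may take $U=Y-E$, where $E$ is an effective Cartier divisor and $n'\alpha-E$ is ample for some $n'$. Lemma \ref{artin} with $\epsilon=1$ gives the result.

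If $q(Y)>0$, take a general hyperplane section $i_H:H\to Y$, with complement $j_H$. By Lemma \ref{artin} with $\epsilon=-1$ and by (G2), we have $\GG^c(j_{H*}j_H^*F)=0$ for $c>0$. Put $F_H:=i_H^!F[1]$. Then
\[
\GG^{c-1}(F_H)\longrightarrow\GG^c(F)\quad\text{is onto for }c>0 .
\]
By transversality, the complex underlying $F_H$ is that of $i_H^*F[-1]$. It is a local system on $U\cap H$, placed in degree $1-n$ and extended by zero.

The section $H$ is irreducible or finite. As $\nu(Y)<n$, its components have numerical dimension $\nu(Y)$, so they have $q=q(Y)-1$. Any other $\Gamma\subset H$ meeting $U$ has $\dim\Gamma\le n-2$ and $q(\Gamma)\le q(Y)$. Hence $\rho(F_H)\le q(Y)-1$, and the induction hypothesis applies.
\end{proof}

We can now prove assertion (3). By \eqref{delta}, $\delta=\rho(K')$. Proposition \ref{amplitude} and (G2) give $\GG^c(K')=0$ for $c>\delta$ and $\GG^c(K'')=0$ for $c<-\delta$.

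By (G1), \eqref{lowhigh} and the functoriality of $P$, the step $\pt_\delta=P_{\delta-1}$ is everything in weights $\le a+r$, and $\pt_{-\delta-1}=P_{-\delta-1}$ is zero in weights $>a+r$. The isomorphisms of assertion (2) preserve $\omega-r$. In each of the two cases they give the bound on the other side.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}(1), the part of $\Gr^W\HH^{-k}(L,M)$ of weight $>a-k$ has perverse indices $c\le-k$. On these graded pieces $\eta^{-c}$ is injective, and hence so is $\eta^k$. Exactness of $\Gr^W$ gives (1).

By Theorem \ref{main}(3), $\pt_rH^r$ is zero for $r<-\delta$ and equals $H^r$ for $r\ge\delta$. This gives (2).
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{converse}]
Only (3)$\Rightarrow$(1) remains. Suppose that $\NN$ has positive degree on a curve of $E$, with normalization $C$. Let $\Sigma$ be the total space of $\NN_C$, and $t$ its tautological section.

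Choose a non-zero section $\sigma$ of some positive power $\NN_C^{\,n}$. The function $u=\sigma/t^n$ on $\Sigma-C$ has a pole along $C$, and it has no critical point where $u\ne0$. So the equation $z+z^{-1}=u$ defines a smooth surface $U'$, finite over $\Sigma-C$. Let $M$ be the direct image of $\Q_{U'}[2]$ on the complement of the zero section of $\NN$. It is pure of weight $a=2$.

The group $\HH^{-1}(L,M)$ is the $H^1$ of the link of the inverse image of $C$ in the normalization of $\Sigma$ in $U'$. The function $z$ is invertible on $U'$, and it has a zero or a pole along each component of that inverse image. So $z^*$ embeds $H^1(\Gm)=\Q(-1)$ in $\HH^{-1}(L,M)$, which thus has a class of weight $2>a-1$.

On $C$, the class $\eta$ is a multiple of $c_1(\NN)$, and $c_1(\NN)$ acts by zero on the link cohomology. So $\eta$ acts by zero, and (3) fails.
\end{proof}

\begin{remark}[The filtration does not lift]\label{nolift}
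Blow up nine smooth points of a nodal plane cubic, and let $E$ be its strict transform. The normal bundle has degree zero, so $E$ is conormally nef. Its class $\lambda\in\operatorname{Pic}^0(E)=\C^*$ can be chosen freely. Take $M=\Q[2]$.

The natural inclusion $\Q_T[2]\subset\Psi$ has cokernel supported over the node, so $H^1(T)$ is a sub-MHS of $\HH^{-1}(L,M)$. The surface $T$ is obtained from $\PP^1\times\Gm$ by gluing two fibres through multiplication by $\lambda$. Hence $H^1(T)$ is an extension of $\Q(-1)$ by $\Q$, and $F^1$ is spanned by $dz/z$, with periods $2\pi i$ and $\log\lambda$.

If $|\lambda|\ne1$, this extension does not split, even over $\R$. A sub-MHS $\pt_{-1}$ satisfying \eqref{classical} would be a complement to $W_1$, and would split it. So no such sub-MHS exists.
\end{remark}

\begin{remark}[The bound $\delta$ is sharp]\label{sharp}
Let $E$ be smooth projective of dimension $q$, embedded as $E\times0$ in $E\times\mathbb A^1$, and let $M=\Q[q+1]$. Then $\delta=q$ and $L=E\times S^1$. The group $\HH^{-q}(L,M)$ has a class of weight $a-q+1$, and $\HH^{q-1}(L,M)$ has a class of weight $a+q-1$. So, for every value of $\delta$, neither range in Corollary \ref{cor}(2) can be enlarged.
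\end{remark}

\end{document}
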